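# Triple covers, boundary links and the solvable filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis, Harvey and Park proved that for every $n\ge1$ some $n$-solvable homology boundary link is not $n.5$-solve-equivalent to a boundary link. Their proof rests on a theorem of Cochran–Harvey–Leidy that requires von Neumann signatures and noncommutative Blanchfield forms. We give a direct proof using ordinary twisted signatures of one finite cover. We also give short proofs of their two companion theorems about $0.5$-solve-equivalence.

## 1. Introduction

Link concordance connects the topology of 3-manifolds to that of 4-manifolds. It is best understood for *boundary links*, whose components bound disjoint Seifert surfaces. More generally, an $m$-component link is a *homology boundary link* if its group surjects onto the free group of rank $m$. Milnor's invariants vanish on both classes. Nevertheless, Cochran–Orr [CO93] and Livingston [Liv90] found homology boundary links that are not concordant to boundary links.

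The solvable filtration of Cochran–Orr–Teichner [COT03] measures how close a link is to being slice. Davis [Dav20] extended it to a sequence of equivalence relations, now called solve-equivalence. Davis, Harvey and Park showed that the Cochran–Orr phenomenon occurs at every positive integer depth. Our main purpose is to give an elementary proof of their theorem.

**Theorem 1.1** ([DHP23, Theorem 1.4]). *For every $n\ge1$, some $n$-solvable 2-component homology boundary link is not $n.5$-solve-equivalent to any boundary link.*

The original proof reduces this to the nonsolvability of certain iterated satellite knots [CHL09, Theorem 9.5], a theorem that depends on $L^2$-signatures, Cheeger–Gromov bounds and higher-order Blanchfield duality. We use none of these. Our examples involve one satellite operation, and the granny knot serves as companion for every $n$.

We also reprove the two other unconditional theorems stated in the introduction of [DHP23] that compare these classes of links. Neither is needed for Theorem 1.1.

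**Theorem 1.2** ([DHP23, Theorem 1.5]). *Boundary links, homology boundary links, and sublinks of homology boundary links represent the same $0.5$-solve-equivalence classes.*

**Theorem 1.3** ([DHP23, Theorem 1.1]). *For every $k\geq 1$, some $0$-solvable 2-component link with slice components has vanishing Milnor invariants of length less than $k$, but is not $0.5$-solve-equivalent to any sublink of a homology boundary link.*

For Theorem 1.2, one surgery construction replaces the fusion surfaces, C-complexes and double-delta moves of [DHP23].

### Periodic signatures

In certain covers of the zero surgery on a boundary link, the curves over the meridians generate first homology modulo torsion. A cohomology class that is even on these curves is then divisible by two, so its signature function is unchanged by $\omega\mapsto-\omega$. We show that this symmetry survives an $n.5$-solve-equivalence when the cover is built from $n$ triple covers. We then write down a word in a free group that violates it.

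The closest earlier work is the periodicity obstruction of Cha–Ko [CK06, Theorem 3.1] to concordance to a boundary link, which builds on the covering links of [CO93]. The use of towers of $p$-covers in the solvable filtration is due to Cha [Cha09, Cha10]. Our particular tower consists of the Schreier graphs of the Fabrykowski–Gupta group [FG85, BG00]. What we add is this combination, together with the word of Lemma 4.1, which makes the classical obstruction effective at every depth.

### Notation and conventions

Manifolds are smooth, compact and oriented. The exterior of $L$ is $E_L$ and its zero surgery is $M_L$. We write $[x,y]=xyx^{-1}y^{-1}$.

A *triple cover* is a connected regular 3-fold cover, and a *tower of length $n$* is a composite of $n$ triple covers. The *elevations* of a loop to a finite cover are the closed curves lying over it, one for each of its orbits on a fibre. For $\varphi\in H^1(Y;\mathbb Z)$ and $\omega\in U(1)$, the character $g\mapsto\omega^{\varphi(g)}$ is denoted $\omega^\varphi$.

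The proof of Theorem 1.1 quotes three classical facts.

- **(A)** [APS75] A closed 3-manifold $N$ with a character $\chi\colon\pi_1(N)\to U(1)$ has an invariant $\rho(N,\chi)$. It is additive over components and changes sign with orientation. If $\chi$ is defined on a 4-manifold $Z$, then $\rho(\partial Z,\chi)=\operatorname{sign}_\chi Z-\operatorname{sign}Z$.
- **(B)** [Lev94] If $J$ is a knot and $\chi$ sends its meridian to $\omega$, then $\rho(M_J,\chi)$ is the Levine–Tristram signature $\sigma_J(\omega)$, with a suitable sign convention. The function $\sigma_J$ vanishes near $1$ and equals the signature $\sigma(J)$ near $-1$.
- **(C)** [COT03] A knot with Arf invariant zero is $0$-solvable.

### Organization

Section 2 contains the definitions and the homological lemmas. Section 3 gives the obstruction, and Section 4 proves Theorem 1.1. Theorems 1.2 and 1.3 are proved in Sections 5 and 6.

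## 2. The solvable filtration and tight cobordisms

A *hyperbolic system of rank $r$* in a 4-manifold $V$ consists of closed connected embedded surfaces $X_1,Y_1,\dots,X_r,Y_r$ with trivial normal bundles. They are disjoint, except that $X_i$ meets $Y_i$ transversely in one point. The system has *height $n$* if all their fundamental groups map into the derived subgroup $\pi_1(V)^{(n)}$. It has *height $n.5$* if, in addition, those of the $X_i$ map into $\pi_1(V)^{(n+1)}$.

**Definition 2.1** ([COT03, Dav20]). An $m$-component link $L$ is *$h$-solvable* if $M_L$ bounds a 4-manifold $Z$ such that $H_1(Z)\cong\mathbb Z^m$ is generated by the meridians and $H_2(Z)$ has a hyperbolic system of height $h$ as a basis. We call $Z$ an *$h$-solution*.

An *$h$-solve-equivalence* $(W,C)$ between two links is a connected cobordism $W$ from $S^3$ to $S^3$ with $H_1(W)=0$, together with disjoint annuli $C$ joining corresponding components. We require that $H_2(W)$ have a basis that is a hyperbolic system of height $h$ in $W\smallsetminus\nu C$.

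Solve-equivalence is an equivalence relation, and it passes to sublinks.

We need two inequalities for a finite CW pair $(Y,A)$. For a triple cover $\widetilde Y\to Y$,
$$\dim H_i(\widetilde Y,\widetilde A;\mathbb F_3)\le 3\dim H_i(Y,A;\mathbb F_3),\tag{2.1}$$
because the powers of $t-1$ filter $\mathbb F_3[\mathbb Z/3]=\mathbb F_3[t]/(t-1)^3$ with three quotients $\mathbb F_3$. For transcendental $\omega$,
$$\dim H_i(Y,A;\omega^\varphi)\le\dim H_i(Y,A;\mathbb Q),\tag{2.2}$$
because a matrix over $\mathbb Z[t^{\pm1}]$ has rank at $\omega$ at least its rank at $1$.

**Definition 2.2.** Let $V$ be a connected cobordism between closed connected 3-manifolds $M$ and $M'$, with a hyperbolic system of rank $r$ and height $h$. We call $V$ *tight of height $h$* if $H_*(V,M;\mathbb F_3)$ has total dimension at most $2r$.

The same bound then holds over $\mathbb Q$, and by duality it holds for $(V,M')$. Intersection numbers show that the $2r$ surfaces are independent in relative homology. So, over either field, they form a basis of $H_*(V,M)$ and of $H_*(V,M')$. In particular, **both boundary inclusions induce isomorphisms on $H^1$ over $\mathbb F_3$ and over $\mathbb Q$**.

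**Lemma 2.3.** *Let $(W,C)$ be an $h$-solve-equivalence from $L$ to a boundary link $B$. The zero framings of $L$ and $B$ extend over $C$. Surgery along $C$ gives a tight cobordism of height $h$ from $M_L$ to $M_B$, in which corresponding meridians cobound annuli.*

*Proof.* Put $E=W\smallsetminus\nu C$. Since $\nu C\cong\nu L\times I$, excision gives $H_*(E,E_L)\cong H_*(W,S^3)$. This group is concentrated in degree two and has the system as a basis. The system lies in $E$, so $H_1(E_L)\to H_1(E)$ is an isomorphism.

The zero-framed longitudes of $B$ are nullhomologous in $E_B$. Moving them along $C$ therefore gives longitudes of $L$ that are nullhomologous in $E_L$, and hence zero-framed. Glue a copy of $S^1\times D^2\times I$ to $E$ for each annulus, performing zero surgery at every level. The result $V$ has $H_*(V,M_L)\cong H_*(E,E_L)$ and contains the required annuli. ∎

The next lemma is a version of Cha's Covering Solution Theorem [Cha09, Theorem 3.5].

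**Lemma 2.4.** *If $V$ is tight of height $h\ge1$, then every triple cover of $M$ extends to a triple cover $\widetilde V\to V$, and $\widetilde V$ is tight of height $h-1$.*

*Proof.* The isomorphisms on $H^1(-;\mathbb F_3)$ show that the cover extends and is connected over $M'$. Since $\pi_1(V)^{(j+1)}\subseteq\pi_1(\widetilde V)^{(j)}$ for all $j\geq 0$, the system lifts to one of rank $3r$ and height $h-1$. Now apply (2.1). ∎

The last lemma is the usual half-rank argument; compare [COT03] and [CNT20, Section 5].

**Lemma 2.5.** *Let $V$ be tight of height $0.5$, and let $\chi=\omega^\varphi$ with $\varphi\in H^1(V;\mathbb Z)$ and $\omega$ transcendental. Let $\Lambda\subseteq H_2(V;\chi)$ be the span of the $X_i$. Then the intersection form vanishes on $\Lambda^\perp$, and $\rho(M,\chi)=\rho(M',\chi)$.*

*Proof.* The character is trivial on $X=\bigsqcup X_i$, so $\Lambda$ is defined, and $\Lambda\subseteq\Lambda^\perp$. Consider the exact sequence
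$$H_3(V,M)\to H_3(V,M\sqcup X)\to H_2(X)\to H_2(V,M).$$
Over $\mathbb Q$ it shows that $H_3(V,M\sqcup X)=0$. By (2.2) this group also vanishes with coefficients $\chi$. Thus the $X_i$ are independent in $A=H_2(V,M;\chi)$, and likewise in $A'=H_2(V,M';\chi)$.

Duality pairs $A$ and $A'$ nonsingularly, and $\dim A\le2r$ by (2.2). So the annihilator in $A$ of the $X_i$ has dimension at most $r$, and must equal their span. Every element of $\Lambda^\perp$ therefore differs from an element of $\Lambda$ by a class coming from $M$. Such classes lie in the radical, so the form vanishes on $\Lambda^\perp$.

Modulo the radical, $\Lambda$ is thus its own orthogonal complement, and $\operatorname{sign}_\chi V=0$. The case $\varphi=0$ gives $\operatorname{sign}V=0$. Apply (A). ∎

## 3. Towers of triple covers and an obstruction

We first isolate the property of boundary links that we use.

**Lemma 3.1.** *Let $B$ be a 2-component boundary link, and let $N'\to M_B$ be a tower of length $n$ in which the two meridians have $3^n+1$ elevations in total. Then these elevations form a basis of $H_1(N')/\mathrm{torsion}$.*

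*Proof.* The Pontryagin–Thom construction on the capped-off Seifert surfaces retracts $M_B$ onto a wedge $R$ of two meridians. Write the tower as $N'=N_n\to\dots\to N_0=M_B$, and let $R_j\subseteq N_j$ be the preimage of $R$.

Since $H_1(M_B,R;\mathbb F_3)=0$, inequality (2.1) gives $H_1(N_j,R_j;\mathbb F_3)=0$ for all $j$. So a triple cover of $N_j$ is determined by its restriction to $R_j$. Consequently, given a retraction $N_j\to R_j$, the cover $N_{j+1}$ is the pullback of $R_{j+1}$, and the retraction lifts to a retraction $N_{j+1}\to R_{j+1}$.

By induction $R_n$ is a retract of $N'$, so $H_1(N')=H_1(R_n)\oplus H_1(N',R_n)$. The second summand is finite, because it vanishes modulo $3$.

The connected graph $R_n$ has $3^n$ vertices and $2\cdot3^n$ edges, so $H_1(R_n)$ has rank $3^n+1$. The elevations are edge-disjoint circuits, so they form a basis of a direct summand. There are $3^n+1$ of them, so this summand is everything. ∎

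**Proposition 3.2.** *Let $L$ be a 2-component link that is $n.5$-solve-equivalent to a boundary link. Let $N\to M_L$ be a tower of length $n$ in which the two meridians have $3^n+1$ elevations in total. If $\varphi\in H^1(N;\mathbb Z)$ is even on each of these elevations, then*
$$\rho(N,\omega^\varphi)=\rho(N,(-\omega)^\varphi)\quad\text{for every transcendental }\omega\in U(1).$$

*Proof.* Let $B$ be the boundary link. Apply Lemma 2.3 once and Lemma 2.4 $n$ times. We obtain a tight cobordism $V$ of height $0.5$ from $N$ to a tower $N'$ over $M_B$. The annuli between meridians match the elevations in $N$ bijectively with those in $N'$, and matching elevations are homologous in $V$.

Since $H^1(V;\mathbb Q)\cong H^1(N;\mathbb Q)$, some positive multiple $c\varphi$ extends to a class $\Phi\in H^1(V;\mathbb Z)$. Its values on the elevations in $N'$ are divisible by $2c$. By Lemma 3.1, $\Phi|_{N'}=2c\psi$ for some $\psi\in H^1(N';\mathbb Z)$.

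Choose $\xi$ with $\xi^c=\omega$. Lemma 2.5, applied to $\xi^\Phi$, gives
$$\rho(N,\omega^\varphi)=\rho\big(N',(\omega^2)^\psi\big).$$
The right side is the same for $\omega$ and $-\omega$. ∎

## 4. Highly solvable homology boundary links: the proof of Theorem 1.1

Let $R$ be a wedge of two circles, with fundamental group $F=\langle a,b\rangle$.

**Lemma 4.1.** *For each $n\ge1$ there are a tower $\Gamma\to R$ of length $n$, a class $\varphi\in H^1(\Gamma;\mathbb Z)$ and an element $\eta\in F^{(n)}$ such that:*

1. *every lift of $\eta$ is closed, and $\varphi$ is odd on exactly two of these lifts;*
2. *the loops $a$ and $\eta b$ have $3^n+1$ elevations in total, and $\varphi$ is even on each.*

*Proof.* **The tower.** Let $F$ act on the right on words in the alphabet $\mathbb Z/3$. It fixes the empty word, and
$$(iv)a=(i+1)v,\qquad(0v)b=0(va),\qquad(1v)b=1(vb),\qquad(2v)b=2v.$$
By induction on length, $b^3$ acts trivially. Define an endomorphism $\theta$ of $F$ by
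$$\theta(a)=(a^{-1}ba)(ab^{-1}a^{-1}),\qquad\theta(b)=b\,(ab^{-1}a^{-1}).$$
Checking on generators gives $(1v)\theta(h)=1(vh)$ for all $h\in F$. Also $\theta(F)\subseteq F^{(1)}$, so $\theta^j(F)\subseteq F^{(j)}$.

Let $\Gamma_j\to R$ be the cover given by the action on words of length $j$. It is connected by induction, using $a$ to change the first letter and $\theta(F)$ to change the rest. Deleting the last letter defines a cover $\Gamma_{j+1}\to\Gamma_j$. It is regular, since adding $1$ to the last letter commutes with the action. Put $\Gamma=\Gamma_n$.

Let $s_j$ be the number of $a$-orbits plus the number of $b$-orbits on words of length $j$. On words of length $j+1$, the element $a$ has $3^j$ orbits and $b$ has $s_j+3^j$. Since $s_0=2$, we get $s_n=3^n+1$.

**The class.** The vertices $p_i=1\cdots1i$ of $\Gamma$, for $i\in\mathbb Z/3$, are fixed by $b$. They are permuted cyclically by $g=\theta^{n-1}(a)\in F^{(n-1)}$. Let $\varphi$ be the cocycle equal to $1$ on the $b$-loops at $p_0$ and $p_1$, and to $0$ on all other edges.

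For $h\in F$, let $e_h(v)\in\mathbb Z/2$ be the value of $\varphi$, modulo $2$, on the lift of $h$ starting at $v$. Then $e_a=0$, and $f:=e_b$ is the indicator function of $\{p_0,p_1\}$. Hence
$$f(vg)+f(vg^2)=f(v)\quad\text{for every vertex }v.\tag{4.1}$$
If $h$ acts trivially on the vertices and $x\in F$, then
$$e_{hx}=e_h+e_x,\qquad e_{xhx^{-1}}(v)=e_h(vx).\tag{4.2}$$

**The word.** Define
$$\eta_0=b^3,\qquad\eta_{j+1}=[g,\eta_j]\,[g^2,\eta_j],\qquad\eta=\eta_n.$$
Each $\eta_j$ acts trivially, and $\eta_j\in F^{(j)}$ for $j\le n$. We have $e_{\eta_0}=3f=f$. If $e_{\eta_j}=f$, then (4.2) and (4.1) give
$$e_{\eta_{j+1}}(v)=f(vg)+f(v)+f(vg^2)+f(v)=f(v).$$
Thus $e_\eta=f$, which proves (1). Finally, $\eta b$ has the same orbits as $b$, and $e_{\eta b}=f+f=0$. Together with $e_a=0$ and $s_n=3^n+1$, this proves (2). ∎

We now realize $a$ and $\eta b$ as meridians. This is a case of the realization of patterns in [CL91]. The solution is then built as in [COT04, Proposition 3.1].

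**Theorem 1.1.** *For every $n\ge1$, some $n$-solvable 2-component homology boundary link is not $n.5$-solve-equivalent to any boundary link.*

*Proof.* Take $\Gamma$, $\varphi$ and $\eta$ from Lemma 4.1. Let $J$ be a knot with Arf invariant zero and $\sigma(J)\ne0$, such as the sum of two right-handed trefoils.

**The link.** Let $Z_0=S^1\times B^3\,\natural\,S^1\times B^3\simeq R$, and let $M_0=\partial Z_0$. Surgery on the two standard framed circles $\alpha,\beta\subseteq M_0$ representing $a,b$ gives $S^3$.

Sliding $\beta$ over $\alpha$ does not change the result of surgery. By choosing the band, we can make the slide multiply the class of $\beta$ by any conjugate of $a^{\pm1}$. Since $\eta\in F^{(1)}$ is a product of such conjugates, we may arrange that $\beta$ represents $\eta b$. Let $L^0\subseteq S^3$ be the dual link. Its exterior is $M_0\smallsetminus\nu(\alpha\cup\beta)$, and its meridians represent $a$ and $\eta b$ in $M_0$.

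Represent $\eta$ by a knot in this exterior. After changing self-crossings, we may assume that it is unknotted in $S^3$. Replace its tubular neighbourhood $T$ by $E_J$, matching its zero-framed longitude with the meridian of $J$ and its meridian with the longitude of $J$. The ambient manifold is again $S^3$. Let $L$ be the image of $L^0$.

By (C), $J$ has a $0$-solution $U$. Write $\partial U=E_J\cup T$ using the identification just made, and set
$$Z=Z_0\cup_TU.$$
Since $T\simeq S^1$ and $H_1(T)\to H_1(U)$ is an isomorphism, $U$ retracts onto $T$. Hence there is a retraction $q\colon Z\to Z_0$.

The map $q$ induces a surjection $\pi_1(E_L)\to F$, because $E_L$ contains the complement of three circles in $M_0$. So **$L$ is a homology boundary link**. Moreover, $\partial Z$ is an integral surgery on $L$ whose first homology surjects onto $\mathbb Z^2$. Its linking matrix is therefore zero, and $\partial Z=M_L$.

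**Solvability.** By Mayer–Vietoris, $H_2(Z)\cong H_2(U)$, and $H_1(Z)\cong H_1(Z_0)$ is generated by the meridians of $L$. The image of $\pi_1(U)$ in $\pi_1(Z)/\pi_1(Z)^{(n)}$ is solvable. It is also perfect, since $H_1(U)$ is generated by $\eta\in F^{(n)}$. So this image is trivial, and the hyperbolic system of $U$ has height $n$ in $Z$. Thus **$L$ is $n$-solvable**.

**The signature.** Pull back $\Gamma$ and $\varphi$ along $q$ to get a tower $\widetilde Z\to Z$ and a class, still called $\varphi$. Its boundary $N$ is a tower over $M_L$, since $\pi_1(M_L)\to F$ is onto. By Lemma 4.1(2), the pair $(N,\varphi)$ satisfies the conditions of Proposition 3.2.

The manifold $\widetilde Z$ is the union of $\widetilde Z_0\simeq\Gamma$ and $3^n$ copies $U_v$ of $U$. These are attached along solid tori $T_v$, one for each lift of $\eta$. Let $k_v\in\mathbb Z$ be the value of $\varphi$ on that lift.

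With coefficients $\omega^\varphi$, the spaces $\widetilde Z_0$ and $T_v$ have no second homology, and the retraction shows that $H_1(T_v)\to H_1(U_v)$ is injective. By Mayer–Vietoris, the intersection form of $\widetilde Z$ is the orthogonal sum of those of the $U_v$. The same holds without twisting. So (A) and (B) give
$$\rho(N,\omega^\varphi)=\sum_v\sigma_J(\omega^{k_v}).$$
Exactly two of the $k_v$ are odd, by Lemma 4.1(1). For transcendental $\omega$ close to $1$, we conclude that
$$\rho(N,\omega^\varphi)=0,\qquad\rho(N,(-\omega)^\varphi)=2\sigma(J)\ne0.$$
By Proposition 3.2, $L$ is not $n.5$-solve-equivalent to a boundary link. ∎

**Remark 4.2.** The examples in [DHP23] also have slice components. To arrange this, tie the concordance inverse $-L_i$ locally into each component $L_i$ of $L$. The result is still a homology boundary link. It is $n$-solvable, since each $-L_i$ is $n$-solvable and its solution can be glued to $Z$ along a meridian. If it were $n.5$-solve-equivalent to a boundary link, then tying the $L_i$ along the annuli would give the same conclusion for a link concordant to $L$, and hence for $L$.

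## 5. Singular Seifert surfaces and $0.5$-solve-equivalence

We obtain a boundary link by cutting the genus out of the singular Seifert surfaces of a homology boundary link. The annuli below, and the vanishing of the linking numbers of their cores, also appear in [CK06, Section 2], where they are used to compute signatures.

**Theorem 1.2.** *Boundary links, homology boundary links, and sublinks of homology boundary links represent the same $0.5$-solve-equivalence classes.*

*Proof.* Solve-equivalence passes to sublinks, and sublinks of boundary links are boundary links. So it suffices to show that a homology boundary link $L=L_1\cup\dots\cup L_m$ is $0.5$-solve-equivalent to a boundary link.

**The boundary link.** Choose an epimorphism $\pi_1(E_L)\to\langle x_1,\dots,x_m\rangle$ that sends the $i$th meridian to $x_i$ on homology. Commuting elements of a free group are powers of a common element. It follows that the linking numbers of $L$ vanish and that the longitudes map trivially.

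Transversality now gives disjoint surfaces $S_1,\dots,S_m\subseteq E_L$ bounded by parallel zero-framed longitudes. Algebraically, $\partial S_i$ contains $\delta_{ij}$ longitudes of $L_j$.

We may take each $S_i$ connected, by Stallings folding [Sta83]. Whenever two components of $S_i$ face one complementary region from the same side, tube them together. When this process stops, the dual graph immerses in the wedge of $m$ circles. This immersion is surjective on $\pi_1$, so it is an isomorphism.

Let $S_i'\subseteq\operatorname{int}S_i$ carry all the genus of $S_i$ and have a single boundary circle $B_i$. Then $B=\bigcup B_i$ is a boundary link. Each $P_i=S_i\smallsetminus\operatorname{int}S_i'$ is connected and planar. Write $S'=\bigcup S_i'$ and $P=\bigcup P_i$.

**A cobordism from $B$ to $L$.** Write $\nu L_j=S^1\times D^2$ using the zero framing. The boundaries of the $S_i$ determine signed points of $\partial D^2$, labelled by $i$. Pair points with equal labels and opposite signs, leaving one positive point labelled $j$.

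In $D^2\times[1,2]$, choose disjoint arcs that join the paired points at level $1$, and one more that joins the remaining point to the centre at level $2$. Their products with $S^1$ are annuli. Together with $B\times[0,1]$ and $P\times\{1\}$, these annuli form disjoint connected surfaces $\Sigma_i\subseteq S^3\times[0,2]$ from $B_i$ to $L_i$. Put $\Sigma=\bigcup\Sigma_i$.

For each pair of points, choose a curve $\alpha\subseteq\operatorname{int}P$ parallel and close to one of the two corresponding longitudes. Surgery on all these curves turns each $\Sigma_i$ into an annulus.

The curves $\alpha$ are zero-framed longitudes of $L$. So they have linking number zero with each other and with their pushoffs in $P$. They also have linking number zero with every loop on $S'$, because such a loop can be pushed off every $S_j$. Hence each $\alpha$ bounds a Seifert surface $G_\alpha$ that misses $S'$ and the other curves.

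Choose distinct levels $t_\alpha\in(0,1)$. The surfaces
$$A_\alpha=(\alpha\times[t_\alpha,1])\cup(G_\alpha\times\{t_\alpha\})$$
are disjoint and meet $\Sigma$ only along their boundaries. The normal direction to $\alpha$ in $\Sigma$ is the Seifert framing, so it extends to a nowhere zero normal field on $A_\alpha$.

**Surgery.** Choose a neighbourhood $S^1\times D^3$ of each $\alpha\times\{1\}$ that meets $\Sigma$ in $S^1\times(x\text{-axis})$ and meets $A_\alpha$ in $S^1\times(\text{nonnegative }y\text{-axis})$. Replace it by $D^2\times S^2$. The resulting cobordism $W$ is simply connected, and $H_2(W)$ is free of rank twice the number of curves.

Cap off $\Sigma$ with the discs $D^2\times\{(\pm1,0,0)\}$ to get annuli $C$ from $B$ to $L$. Cap off $A_\alpha$ with $D^2\times\{(0,1,0)\}$ to get a closed surface $X_\alpha$ disjoint from $C$. The normal field extends over this disc, so $X_\alpha$ has trivial normal bundle.

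The sphere $\{0\}\times S^2$ meets $X_\alpha$ once. It meets one annulus of $C$ twice, with opposite signs. Remove these two points by tubing along an arc in that annulus, using disjoint arcs for different $\alpha$. This gives a torus $Y_\alpha$.

The surfaces $X_\alpha,Y_\alpha$ form a hyperbolic system in $W\smallsetminus\nu C$. Their intersection matrix is unimodular, so they are a basis of $H_2(W)$. Every loop in $X_\alpha$ is homotopic into $G_\alpha\times\{t_\alpha\}$. There it misses $S'\times\{t_\alpha\}$, so it is nullhomologous in $(S^3\smallsetminus B)\times\{t_\alpha\}\subseteq W\smallsetminus C$. The system therefore has height $0.5$. ∎

## 6. Linking numbers in the infinite cyclic cover

Let $L=L_1\cup L_2$ have linking number zero, with $L_1$ unknotted. Let $K$ be a lift of $L_2$ to the infinite cyclic cover $\mathbb R\times D^2$ of $E_{L_1}$, and let $K^+$ be the adjacent lift of its zero-framed pushoff. Set
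$$\kappa_L(t)=\sum_j\operatorname{lk}(K^+,t^jK)\,t^j.$$
This is the $\eta$-function of Kojima–Yamasaki [KY79]; see [DP26] for recent developments. We use it in place of the Blanchfield pairing of [DHP23].

**Proposition 6.1.** *If $L$ is $0.5$-solve-equivalent to a boundary link $B$, then $\kappa_L=0$.*

*Proof.* Apply Lemma 2.3 to the first annulus alone. This gives a tight cobordism $V$ of height $0.5$ from $M_{L_1}$ to $M_{B_1}$, which contains the second annulus $C_2$. Let $G$ be a Seifert surface for $B_2$ disjoint from one for $B_1$.

The surface $C_2\cup G$ lifts to the infinite cyclic cover of $V$. Cap off the lift with a surface $D\subseteq\mathbb R\times D^2$ bounded by $K$. We obtain a class $z\in H_2(V;\omega^\varphi)$, where $\varphi$ is dual to the meridian and $\omega$ is transcendental. It is represented away from the $X_i$, so $z\cdot z=0$ by Lemma 2.5.

On the other hand, the zero framings extend over $C_2$ by Lemma 2.3, so $C_2\cup G$ has a disjoint parallel copy. Use this copy for a second representative of $z$, and push $D$ into a collar. The only intersections are those of $D$ with lifts of the parallel annulus. They give $z\cdot z=\pm\kappa_L(\omega)$. As $\omega$ is transcendental, $\kappa_L=0$. ∎

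Our examples come from surgery on a long commutator, in the manner of [CGO01].

**Theorem 1.3.** *For every $k\geq 1$, some $0$-solvable 2-component link with slice components has vanishing Milnor invariants of length less than $k$, but is not $0.5$-solve-equivalent to any sublink of a homology boundary link.*

*Proof.* Let $O_1\cup O_2$ be the unlink, with meridians $x,y$, and let $s=\max(k,3)$. In its exterior choose a knot $\gamma$ representing $[x,[x,\dots,[x,y]\dots]]$, with $s$ occurrences of $x$. This knot is nullhomotopic in $E_{O_1}$. After changing self-crossings along arcs that miss $O_2$, we may assume that $O_1\cup\gamma$ is an unlink.

Perform $+1$ surgery on $\gamma$. The image of $O_1\cup O_2$ is a link $L\subseteq S^3$ with $L_1$ unknotted. The zero framings are unchanged, since $\gamma$ has linking number zero with both components.

In $\mathbb R\times D^2$, the lifts of $\gamma$ are split unknots. Their linking numbers with a lift of $O_2$ are the coefficients of $(t-1)^s$, up to a unit. Blowing them down gives
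$$\kappa_L(t)=-(t-1)^s(t^{-1}-1)^s\ne0.$$

Let $G$ be the group of $O_1\cup O_2\cup\gamma$, with lower central series $G=G_1\supseteq G_2\supseteq\cdots$. Let $\mu,\lambda$ be the meridian and zero-framed longitude of $\gamma$, and let $H$ be the normal closure of $\mu$. By the choice of $\gamma$, we have $\lambda\in G_{s+1}H$. Since $\mu$ generates $H/[G,H]$ and $\operatorname{lk}(\lambda,\gamma)=0$, in fact $\lambda\in G_{s+1}[G,H]$.

The group $\pi$ of $L$ is obtained by imposing $\mu\lambda=1$. So the image $\bar H$ of $H$ in the nilpotent group $Q=\pi/\pi_{s+1}$ satisfies $\bar H=[Q,\bar H]$, and is trivial. The longitudes of $O_1$ and $O_2$ lie in $H$. Hence the longitudes of $L$ lie in $\pi_{s+1}$, and all Milnor invariants of $L$ of length at most $s+1$ vanish.

Finally, tie $-L_2$ locally into $L_2$. This changes neither $\kappa_L$ nor the Milnor invariants, and it makes both components slice. By [Mar22, Theorem 1], a link is $0$-solvable if its components have Arf invariant zero and its Milnor invariants of length at most four vanish. So the new link is $0$-solvable. Proposition 6.1 and Theorem 1.2 complete the proof. ∎
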